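\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,paralist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{The cocircuit diameter conjecture fails for realizable oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exploiting the connection between convexity and non-revisiting paths, we disprove the folklore conjecture that the cocircuit graph of an oriented matroid of rank $r$ on $n$ elements has diameter at most $n-r+2$. It already fails for an arrangement of $80$ hyperplanes in $\R^{41}$. The error can be linear in $n$: whenever rank and corank are large, there is a realizable uniform oriented matroid whose cocircuit graph has diameter larger than $n-r+\frac1{30}\min\{r,n-r\}$.
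\end{abstract}

\section{Introduction}

Pivot algorithms that do not insist on feasibility, such as the criss-cross method \cite{FT}, may use all vertices of the arrangement of constraint hyperplanes of a linear program. This leads to a relative of the diameter problem for polytopes. An arrangement of $n$ hyperplanes through the origin of $\R^r$ cuts the unit sphere into cells. How many edges of this cell complex may be needed to connect two of its vertices?

The vertices are the \emph{cocircuits} of the oriented matroid of the arrangement, and the $1$-skeleton is its \emph{cocircuit graph}. If the hyperplanes are in general position, antipodal vertices are at distance exactly $n-r+2$. An old conjecture says that nothing worse can happen.

\begin{conjecture}[Cocircuit diameter conjecture, {\cite[Conj.~1.1]{ADKZ}}, cf.~{\cite[Question~4.2]{Felsner}}]\label{cj:main}
The cocircuit graph of any oriented matroid of rank $r$ on $n$ elements has diameter $\le n-r+2$.
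\end{conjecture}

According to Fukuda, the problem is folklore and predates the papers written about it; see the survey by Adler, De Loera, Klee and Zhang \cite{ADKZ}. It suffices to consider uniform oriented matroids \cite{ADKZ}. For these, the conjecture was proved for $r\le 3$ by Babson, Finschi and Fukuda \cite{BFF}, and for $n\le 9$ and for $n-r\le 4$ in \cite{ADKZ}. The best general upper bound is quadratic \cite{Finschi,ADKZ}. To our knowledge, no diameter larger than $n-r+2$ had been found.

Conjecture~\ref{cj:main} resembles the Hirsch conjecture, which was disproved by Santos \cite{Santos}. However, a polytope of large diameter need not give an arrangement of large diameter, because a path is now allowed to leave the polytope. Polytopes of superpolynomial diameter have recently been announced (see \cite[Sec.~1]{CW}), and the arrangements spanned by their facets still obey the quadratic bound. The closest approach to a counterexample is in \cite{ADKZ}, where a non-Hirsch polytope is used to obtain two \emph{non-antipodal} cocircuits at distance at least $n-r+2$. A different Hirsch-type conjecture for oriented matroids, in which paths are confined to a polyhedron by definition, was disproved by B\'erczi, Knauer, Montejano and N\'ador \cite{BKMN}.

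Here we show that Conjecture~\ref{cj:main} is false, and that it is off by a constant factor.

\begin{theorem}\label{thm:main}
\begin{compactenum}[\rm (a)]
\item There is a realizable uniform oriented matroid of rank $r=41$ on $n=80$ elements whose cocircuit graph has diameter at least $42=n-r+3$.
\item Let $n,r$ be integers with $\mu:=\min\{r,n-r\}\ge 23$. There is a realizable uniform oriented matroid of rank $r$ on $n$ elements whose cocircuit graph has diameter at least
\[ n-r+1+\Big\lfloor \frac{\mu+7}{30}\Big\rfloor \;>\; n-r+\frac{\mu}{30}.\]
\end{compactenum}
\end{theorem}

Part (a) is proved in Section~\ref{sec:small} and part (b) in Section~\ref{sec:large}. The only substantial result we import is the existence of the $20$-dimensional non-Hirsch polytope of Matschke, Santos and Weibel \cite{MSW}.

Let us explain the idea. It has a loose parallel in the work of Adiprasito and Benedetti \cite{AB}, who proved the Hirsch bound for flag normal complexes by treating revisits as a matter of convexity: in a suitable metric the vertex stars are convex, so a segment cannot return to a star it has left. In an arrangement, the hemispheres are convex from the outset, and no curvature argument is needed. We use the following observation:

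\begin{quote}\em
A path that revisits few hyperplanes is trapped in a convex region cut out by the others.
\end{quote}

\noindent Take the product of $m$ non-Hirsch polytopes, which is the classical way of adding up Hirsch excess \cite{KW,Santos}, and perturb its facet hyperplanes. Each revisited hyperplane costs one additional step. So a short path revisits no hyperplane of some factor, and we would like to project it to a non-revisiting path in that factor, which does not exist.

The difficulty is that the trapping region may be unbounded. A path may go to infinity in one factor, and seen from there, all the other factors shrink to points. For $m=2$ we prevent this by a good choice of the hyperplane at infinity. For large $m$ we add \emph{guards}. These are one-dimensional factors whose lengths depend linearly on the position in the whole space. Far away, in every direction the path can afford, many guards have negative length, and each of them forces a revisit.

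\subsection{Consequences}

Theorem~\ref{thm:main}(b) leaves Conjecture~\ref{cj:main} a chance only in bounded rank or corank. Taking $n=2r$, we also see that a lower order term cannot repair it.

\begin{cor}
Conjecture~\ref{cj:main} fails for every pair $(n,r)$ with $r\ge 53$ and $n-r\ge 53$. There is no upper bound of the form $n-r+o(n)$ for the diameter of cocircuit graphs.
\end{cor}

The cocircuit graph of an arrangement is the facet-ridge graph of the zonotope generated by the normal vectors \cite[Sec.~2.2]{OM}. This zonotope is cubical if the arrangement is uniform. Hence:

\begin{cor}
For every $r\ge 53$ there is a cubical $r$-dimensional zonotope with $2r$ zones in which opposite facets are at distance $r+2$, while some other pair of facets is at distance larger than both $r+2$ and $\frac{31}{30}r$.
\end{cor}

\begin{rem}
Our proofs work with any non-Hirsch $k$-polytope of the kind described in Theorem~\ref{thm:msw}, where $k\ge6$. They give a counterexample of rank $2k+1$ on $4k$ elements, and the asymptotic constant $\frac{2}{3k}$ in place of $\frac1{30}$. For instance, the prismatoid found in \cite{Hopper} allows $k=19$, and so yields a counterexample of rank $39$ on $76$ elements.
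\end{rem}

\begin{rem}
We do not answer the weaker question of Finschi \cite[Open Problem~5]{Finschi}, whether the diameter is at most $cn$ for an absolute constant $c$. Neither do we know whether the excess over $n-r+2$ can be unbounded in fixed rank.
\end{rem}

\subsection{Set-up}

Throughout, $d:=r-1$. All our oriented matroids are realizable, so we work directly with linear forms.

\begin{definition}[Cocircuit graph]
An \emph{arrangement} is a family of $n\ge r$ linear forms on $\R^r$, its \emph{elements}. It is \emph{uniform} if any $r$ of them are linearly independent. A \emph{vertex} of a uniform arrangement is a unit vector at which $d$ elements vanish. The vector $Z=(Z_h)$ of the signs of all elements $h$ at a vertex is a \emph{cocircuit}. Two distinct cocircuits are \emph{adjacent} if they have $d-1$ common zeros and no element is positive in one and negative in the other.
\end{definition}

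Thus, in each step of a path, exactly one element becomes zero and exactly one ceases to be zero.

\begin{definition}[Opposed cocircuits, revisits]
Two cocircuits $X,Y$ are \emph{opposed} if no element has the same non-zero sign in both. A path $Z^0,\dots,Z^L$ \emph{revisits} an element $h$ if the set $\{t: Z^t_h=0\}$ is not an interval of integers.
\end{definition}

The next lemma contains the usual count relating non-revisiting paths to the Hirsch bound.

\begin{lemma}[cf.~\cite{KK,AB,ADKZ}]\label{lem:count}
Let $X=Z^0,\dots,Z^L=Y$ be a path between opposed cocircuits of a uniform arrangement with $n$ elements.
\begin{compactenum}[\rm (i)]
\item The path revisits at most $L-(n-d)$ elements.
\item If $h$ is not revisited and $X_h,Y_h\ge0$, then $Z^t_h\ge 0$ for all $t$. The same holds with $\le$ in place of $\ge$.
\end{compactenum}
\end{lemma}

\begin{proof}
No sign can change from $+$ to $-$, or back, in one step. As $X$ and $Y$ are opposed, every element is therefore zero somewhere on the path. Count the pairs consisting of an element and a maximal interval of times at which it is zero. Exactly $d$ of these intervals start at time $0$, and exactly one starts at each later time. Every element has at least one interval, and every revisited element has at least two. This gives (i).

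If $X_h,Y_h\ge 0$ and $Z^t_h<0$, then $h$ is zero at some time before $t$ and at some time after $t$, so it is revisited. The other case of (ii) is symmetric.
\end{proof}

Finally, for an affine function $g$ on $\R^k$ we write $g^\circ$ for its linear part, and
\[\hat g(y,\tau):=g^\circ(y)+g(0)\,\tau\]
for its homogenization. So $\hat g(y,\tau)=\tau\, g(y/\tau)$ if $\tau\neq0$.

\section{The small counterexample}\label{sec:small}

In this section we put a non-Hirsch polytope into a convenient position and prove Theorem~\ref{thm:main}(a).

\subsubsection*{Non-Hirsch polytopes that stay bounded}

Matschke, Santos and Weibel constructed a $20$-dimensional prismatoid with $40$ vertices and width $21$. In polar form, their result gives the following.

\begin{theorem}[{\cite[Thm.~1.3]{MSW}}]\label{thm:msw}
For $k=20$, there is a $k$-polytope with $2k$ facets, with two vertices that lie in no common facet and whose distance in the graph of the polytope is larger than $k$.
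\end{theorem}

We need such a polytope that remains bounded when any one of its inequalities is dropped.

\begin{definition}[Seeds]
A \emph{seed} of dimension $k$ is a family $G=\{a_1,\dots,a_k,b_1,\dots,b_k\}$ of affine functions on $\R^k$, together with a \emph{start} $p\in\R^k$ and an \emph{end} $q\in\R^k$, such that $P:=\{y: g(y)\ge 0\text{ for all }g\in G\}$ is a polytope and the following hold.
\begin{compactenum}[(S1)]
\item If some functions of $G$ have a common zero, then their linear parts are linearly independent.
\item $a_i(p)=0<b_i(p)$ and $b_i(q)=0<a_i(q)$ for all $i$.
\item The distance from $p$ to $q$ in the graph of $P$ is larger than $k$.
\item Any $2k-1$ functions of $G$ have a linear combination, with all coefficients strictly positive, that equals the constant function $1$.
\end{compactenum}
\end{definition}

\begin{lemma}\label{lem:seed}
There is a seed of dimension $k=20$.
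\end{lemma}

\begin{proof}
Take the polytope of Theorem~\ref{thm:msw}, with its two vertices $p$ and $q$. Each of them lies in exactly $k$ facets, so the facet inequalities satisfy (S2) and (S3).

First add small generic constants to the $2k$ functions. Then (S1) holds, and $p$, $q$ move to nearby vertices satisfying (S2). Property (S3) survives if the constants are small enough. Indeed, otherwise there are constants tending to zero that admit paths of length $\le k$, and we may assume that these paths all have the same sequence of zero sets. The linear parts do not change. So the limit is a sequence of vertices of the original polytope in which consecutive vertices satisfy $k-1$ common independent equations. They are thus equal or adjacent, contradicting Theorem~\ref{thm:msw}.

Now exactly $k$ functions vanish at each vertex, so the zero sets of the vertices are stable under small perturbations of all coefficients. We may therefore assume that any $k+1$ of the homogenized forms $\hat g_1,\dots,\hat g_{2k}$ on $\R^{k+1}$ are linearly independent.

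To obtain (S4) we choose a new hyperplane at infinity, using Gale duality. Let
\[D:=\Big\{\lambda\in\R^{2k}: \sum\nolimits_i\lambda_i\hat g_i=0\Big\},\]
and let $\gamma_i$ be the orthogonal projection of the $i$-th unit vector to $D$. Then $\lambda_i=\langle\lambda,\gamma_i\rangle$ for $\lambda\in D$. Given $i\ne j$, choose $k+2$ forms including $\hat g_i$ but not $\hat g_j$. Their linear dependence has $\lambda_i\neq0=\lambda_j$. Hence the $\gamma_i$ are non-zero and pairwise non-parallel. Set $\omega:=\sum_i\|\gamma_i\|\,\hat g_i$. For every $j$ we have $\gamma_j/\|\gamma_j\|\in D$, and so
\begin{equation}\label{eq:omega}
\omega=\sum_i\Big(\|\gamma_i\|-\frac{\langle\gamma_i,\gamma_j\rangle}{\|\gamma_j\|}\Big)\hat g_i .
\end{equation}
The coefficient of $\hat g_j$ is zero, and by the Cauchy--Schwarz inequality all other coefficients are strictly positive.

Restrict the $\hat g_i$ to the affine space $\{\omega=1\}\cong\R^k$. Since $\omega$ is positive on the cone over our polytope, except at the origin, we obtain a projectively equivalent polytope. So (S2) and (S3) hold, and (S4) is Equation~\eqref{eq:omega}. If some of the $\hat g_i$ have a common zero with $\omega=1$, then there are at most $k$ of them, they are linearly independent, and $\omega$ is not in their span. Hence their restrictions to $\ker\omega$ are independent, which is (S1).
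\end{proof}

We fix a seed $G$ of dimension $k=20$ for the rest of the paper.

\begin{lemma}\label{lem:use}
\begin{compactenum}[\rm (i)]
\item Suppose that $\hat g(y,\tau)\ge0$ for all but at most one $g\in G$. Then $\tau\ge0$, and $\tau=0$ implies $y=0$.
\item There is no sequence $p=v_0,\dots,v_L=q$ of points of $P$ whose zero sets $I_t:=\{g\in G: g(v_t)=0\}$ have the following properties: $|I_t|=k$ for all $t$; $|I_t\setminus I_{t-1}|\le1$ for all $t\ge1$; and $\{t: g\in I_t\}$ is an interval for all $g\in G$.
\end{compactenum}
\end{lemma}

\begin{proof}
(i) By (S4), $\tau$ is a strictly positive combination of $2k-1$ non-negative numbers $\hat g(y,\tau)$. So $\tau\ge0$, and if $\tau=0$ then $g^\circ(y)=0$ for these $2k-1$ functions. They include all the $a_i$ or all the $b_i$, so $y=0$ by (S1) and (S2).

(ii) By (S1), the $v_t$ are vertices of $P$, and consecutive ones are equal or adjacent. In each step with $v_t\ne v_{t-1}$, some function becomes zero. By the interval condition this is never an $a_i$, and it is each $b_i$ at most once. So there are at most $k$ such steps, contradicting (S3).
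\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}(a)}

On $\R^k\times\R^k\times\R$, with coordinates $(y_1,y_2,\omega)$, consider the $4k$ forms $\hat g(y_1,\omega)$ and $\hat g(y_2,\omega)$, where $g\in G$. For $\eps>0$, let $\HH_\eps$ be a uniform arrangement obtained by changing each form by at most $\eps$ in norm. Here $n=4k=80$ and $d=2k=40$.

At each of the points $(p,p,1)$ and $(q,q,1)$, exactly $d$ of the unperturbed forms vanish. These are independent, and all the others are positive. So for small $\eps$, the sign vectors $X$ and $Y$ of these two points are cocircuits of $\HH_\eps$. They are opposed and non-negative. We claim that their distance is at least $2k+2=42$ when $\eps$ is small enough.

Suppose not. There are only finitely many sequences of sign vectors of a given length. Hence one sequence $X=Z^0,\dots,Z^L=Y$, with $L\le 2k+1$, is a path in $\HH_\eps$ for arbitrarily small $\eps$. By Lemma~\ref{lem:count}(i), it revisits at most one element. Say that it revisits no element of the first factor.

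Fix $t$, and let $(y_1,y_2,\omega)$ be a limit point, as $\eps\to0$, of the vertices of $\HH_\eps$ with sign vector $Z^t$. This is a unit vector. The $d$ forms that are zero in $Z^t$ vanish at it, and by Lemma~\ref{lem:count}(ii), all forms that are not revisited are non-negative at it. Applying Lemma~\ref{lem:use}(i) to both factors, we get $\omega>0$. By (S1), at most $k$ forms of each factor vanish at our point. Since $d=2k$, the cocircuit $Z^t$ has exactly $k$ zeros in each factor. So its zeros in the first factor are precisely the functions vanishing at $v_t:=y_1/\omega\in P$. The sequence $v_0,\dots,v_L$ contradicts Lemma~\ref{lem:use}(ii). \qed

\section{The large counterexamples}\label{sec:large}

In this section we prove Theorem~\ref{thm:main}(b). We first build an arrangement, the guarded product, out of $m$ seeds. We then show that every path between two chosen cocircuits needs $m$ steps more than a non-revisiting path would.

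The guards are based on the alternating moment curve, which goes back to Gale's work on point sets that meet every open hemisphere many times \cite{Gale}. We need a version for sparse vectors. For $y\in\R^d$ and $j\ge1$, put
\[\ell_j(y):=(-1)^j\sum_{i=1}^d y_i\,j^{\,i}.\]

\begin{lemma}\label{lem:gale}
Let $y\in\R^d$ have exactly $N\ge1$ non-zero coordinates. If $\ell_j(y)\ge0$ for all but at most $s$ of the indices $j\in\{1,\dots,M\}$, then $M\le N+2s$.
\end{lemma}

\begin{proof}
When we delete a term from a sequence of integers of alternating parity, we can restore the alternation by deleting at most one more term. So if $M>N+2s$, there are positive integers $t_0<\dots<t_N$ of alternating parity with $\ell_{t_u}(y)\ge0$ for all $u$. For the polynomial $f(t):=\sum_i y_it^i$, the numbers $(-1)^uf(t_u)$ are then all $\ge0$ or all $\le0$.

Consider the $(N+1)\times N$ matrix $(t_u^{\,i})$, where $i$ runs through the support of $y$. Let $\Delta_u$ be the minor obtained by deleting row $u$. It is a generalized Vandermonde determinant with increasing positive nodes and increasing exponents, so $\Delta_u>0$. The vector $(f(t_u))_u$ lies in the column span of the matrix, and therefore $\sum_u(-1)^u\Delta_uf(t_u)=0$. It follows that $f(t_u)=0$ for all $u$. As the columns are independent, $y=0$, a contradiction.
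\end{proof}

\subsection*{Construction of the guarded product}

Fix integers $m\ge1$, $e\ge1$ and $c\ge0$, and set $M:=\lfloor k(m-1)/2\rfloor+1$.

\medskip
\noindent{\bf Part 1: The blocks.}
\smallskip

A \emph{ruler} of length $l\ge0$ is the family of $l+1$ affine functions $z,\ 1-z,\ 2-z,\ \dots,\ l-z$ on $\R$, with start $0$ and end $l$. (For $l=0$ it consists of $z$ alone.) Rulers satisfy (S1). We use the following \emph{blocks}:
\begin{compactitem}[$\circ$]
\item $m$ copies of the seed;
\item $M$ rulers of length $1$, numbered $1,\dots,M$ and called \emph{guards};
\item $e$ further rulers, one of length $c$ and the others of length $0$. They only serve to adjust $n$ and $r$.
\end{compactitem}
Write $k_B$ for the dimension of the block $B$, and $p_B$, $q_B$ for its start and end. At each of these two points exactly $k_B$ functions of $B$ vanish, and no function has the same non-zero sign at both. The total dimension $d$ and the total number $n$ of functions satisfy
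\begin{equation}\label{eq:par}
d=km+M+e,\qquad n-d=km+M+c.
\end{equation}
We write the points of $\R^d=\bigoplus_B\R^{k_B}$ as $y=(y_B)$, and those of $\R^{d+1}$ as $x=(y,\omega)$.

\medskip
\noindent{\bf Part 2: The scales.}
\smallskip

Let $\mathcal W$ be the finite family of subspaces $\bigoplus_BW_B\subset\R^d$, where each $W_B$ is the common kernel of the linear parts of some (possibly empty) set of functions of $B$. Choose $\kappa_1,\dots,\kappa_M>0$ such that for all $W\in\mathcal W$ and all $J\subset\{1,\dots,M\}$,
\begin{equation}\tag{$\ast$}\label{eq:gen}
\text{if some $w\in W$ satisfies $\ell_j(w)=\kappa_j$ for all $j\in J$, then $|J|\le\dim W$.}
\end{equation}
This is possible, because each pair $(W,J)$ with $|J|>\dim W$ only excludes a proper linear subspace of vectors $\kappa\in\R^M$. The \emph{scale} of a block $B$ is the linear form
\[\tau_B(y,\omega):=\begin{cases}\kappa_j\,\omega+\ell_j(y)&\text{if $B$ is the $j$-th guard,}\\ \omega&\text{if $B$ is not a guard.}\end{cases}\]

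\medskip
\noindent{\bf Part 3: The arrangement.}
\smallskip

For $\eps>0$, consider the $n$ linear forms
\[x\longmapsto \hat g\big(y_B,\ \eps\,\tau_B(x)\big),\qquad\text{$B$ a block, $g\in B$.}\]
The \emph{guarded product} $\HH_\eps$ is any uniform arrangement obtained by changing each of these forms by at most $\eps^2$ in norm.

Let $X$ and $Y$ be the sign vectors with entries $\operatorname{sign}g(p_B)$ and $\operatorname{sign}g(q_B)$, respectively. For small $\eps$, both are cocircuits of $\HH_\eps$. To see this, substitute $y=\eps w$ and divide all forms by $\eps$. As $\eps\to0$, the resulting forms converge to $\hat g(w_B,\kappa_B\omega)$, where $\kappa_B=\kappa_j$ for the $j$-th guard and $\kappa_B=1$ otherwise. At the point given by $w_B=\kappa_Bp_B$ and $\omega=1$, the limit forms have sign vector $X$, and the $d$ forms that vanish are independent. Such a point persists under small perturbations of the forms. The same argument applies to $Y$. By Part~1, $X$ and $Y$ are opposed.

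\subsection*{The guarded product has no short path}

\begin{prp}\label{prp:long}
For all sufficiently small $\eps>0$, the distance from $X$ to $Y$ in the cocircuit graph of $\HH_\eps$ is at least $n-d+m$.
\end{prp}

\begin{proof}
Suppose not. As in Section~\ref{sec:small}, one sequence $X=Z^0,\dots,Z^L=Y$, with $L\le n-d+m-1$, is a path in $\HH_\eps$ for arbitrarily small $\eps$. By Lemma~\ref{lem:count}(i), it revisits at most $m-1$ elements. Call a block \emph{clean} if none of its elements is revisited. At least one of the $m$ seeds is clean; call it $B_0$.

Fix $t$. Let $I_B$ be the set of functions of $B$ that are zero in $Z^t$. Let $x^\eps=(y^\eps,\omega^\eps)$ be the vertex of $\HH_\eps$ with sign vector $Z^t$. We let $\eps\to0$ along a sequence for which $x^\eps$ converges to a unit vector $x=(y,\omega)$. By the definition of $\HH_\eps$,
\begin{align}
\hat g\big(y_B^\eps,\eps\tau_B(x^\eps)\big)&\ge-\eps^2 &&\text{if $g\in B$ is non-negative in $Z^t$,}\label{eq:ge}\\
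\big|\hat g\big(y_B^\eps,\eps\tau_B(x^\eps)\big)\big|&\le\eps^2 &&\text{if $g\in I_B$.}\label{eq:eq}
\end{align}

\smallskip
\noindent\emph{Claim 1. If $B$ is a clean ruler, or a seed with at most one revisited element, then $y_B=0$. If $B$ is a clean guard, then $\tau_B(x)\ge0$. Moreover, $\omega\ge0$.}
\smallskip

The elements of a seed are non-negative in $X$ and in $Y$. So by Lemma~\ref{lem:count}(ii), inequality \eqref{eq:ge} holds for those that are not revisited. If at most one is revisited, we get in the limit that $\hat g(y_B,0)\ge0$ for at least $2k-1$ functions, and $y_B=0$ by Lemma~\ref{lem:use}(i). For $B_0$, we add up the inequalities \eqref{eq:ge} with the coefficients provided by (S4). This gives $\eps\omega^\eps\ge-C\eps^2$ with a constant $C$, and so $\omega\ge0$.

For a clean ruler of length $l\ge1$, Lemma~\ref{lem:count}(ii) applies to the functions $z$ and $l-z$. Thus
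\[-\eps^2\ \le\ y^\eps_B\ \le\ l\,\eps\,\tau_B(x^\eps)+\eps^2,\]
which gives $y_B=0$ and $\tau_B(x)\ge0$. For a clean ruler of length $0$, the function $z$ is zero along the whole path, so $|y_B^\eps|\le\eps^2$.

\smallskip
\noindent\emph{Claim 2. We have $\omega>0$.}
\smallskip

Suppose that $\omega=0$, so that $y\ne0$. Let $s$ be the number of revisited elements that belong to rulers, guards included. At most $m-1-s$ elements of seeds are revisited, so at most $(m-1-s)/2$ seeds contain two or more of them. By Claim~1, the number $N$ of non-zero coordinates of $y$ is at most $s+k(m-1-s)/2$. All but at most $s$ guards are clean, and if the $j$-th guard $B$ is clean, then $\ell_j(y)=\tau_B(x)\ge0$. By Lemma~\ref{lem:gale}, and since $k\ge6$,
\[M\ \le\ N+2s\ \le\ 3s+\frac{k(m-1-s)}2\ \le\ \frac{k(m-1)}2.\]
This contradicts the choice of $M$.

\smallskip
\noindent\emph{Claim 3. The set $I_{B_0}$ consists of exactly $k$ functions, and their linear parts are independent.}
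\smallskip

For each block $B$, let $W_B\subset\R^{k_B}$ be the common kernel of the linear parts of the functions in $I_B$. Passing to the limit in \eqref{eq:eq}, we see that $y_B\in W_B$. Let $J$ be the set of those $j$ for which both functions of the $j$-th guard are zero in $Z^t$. There are three kinds of blocks.
\begin{compactitem}[$\circ$]
\item {\bf $B$ is not a guard.} Put $w^\eps_B:=y_B^\eps/(\eps\omega^\eps)$. By \eqref{eq:eq} and Claim~2, $g(w_B^\eps)\to0$ for all $g\in I_B$. The image of an affine map $\R^{k_B}\to\R^{I_B}$ is closed, so the functions in $I_B$ have a common zero. By (S1) their linear parts are independent, and $\dim W_B=k_B-|I_B|$.
\item {\bf $B$ is the $j$-th guard, $j\notin J$.} Then $|I_B|\le1$, and again $\dim W_B=k_B-|I_B|$.
\item {\bf $B$ is the $j$-th guard, $j\in J$.} Then $\dim W_B=0=k_B-|I_B|+1$. The functions $z$ and $1-z$ add up to $1$, so \eqref{eq:eq} gives $|\eps\tau_B(x^\eps)|\le2\eps^2$. Hence $\tau_B(x)=0$, that is, $\ell_j(-y/\omega)=\kappa_j$.
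\end{compactitem}
Since $\sum_B|I_B|=d=\sum_Bk_B$, we obtain $\sum_B\dim W_B=|J|$. By Claim~1 we have $y_{B_0}=0$. So $-y/\omega$ lies in the subspace $W\in\mathcal W$ obtained from $\bigoplus_BW_B$ by replacing $W_{B_0}$ with $\{0\}$. Now \eqref{eq:gen} yields
\[|J|\ \le\ \dim W\ =\ |J|-\dim W_{B_0}.\]
Therefore $k-|I_{B_0}|=\dim W_{B_0}=0$, and the claim is proved.

\smallskip
By Claim~3, the points $w^\eps_{B_0}$ converge to the unique common zero $v_t$ of the functions in $I_{B_0}$. Since $B_0$ is clean, \eqref{eq:ge} holds for all its functions. Dividing by $\eps\omega^\eps$ and passing to the limit, we get $v_t\in P$. By (S1), no further function of the seed vanishes at $v_t$. So the zero set of $v_t$ is precisely the set of zeros of $Z^t$ in $B_0$.

This holds for every $t$. In particular $v_0=p$ and $v_L=q$. At most one function becomes zero in each step, and no element of $B_0$ is revisited. Thus $v_0,\dots,v_L$ contradicts Lemma~\ref{lem:use}(ii).
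\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(b)}]
Let $m:=\lfloor(\mu+7)/30\rfloor\ge1$, so that $\mu\ge30m-7$. As $k=20$, we have $M=10m-9$ and $km+M=30m-9$. Set
\[e:=(r-1)-(30m-9)\ge1,\qquad c:=(n-r+1)-(30m-9)\ge0.\]
By \eqref{eq:par}, the guarded product with these parameters is a uniform arrangement of $n$ forms on $\R^r$. By Proposition~\ref{prp:long}, for small $\eps$ it has two cocircuits at distance at least $n-d+m=n-r+1+m$.
\end{proof}

\end{document}
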